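\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{mainquestion*}{Main Question}

\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\PA}{{\rm PA}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\of}{\subseteq}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}

\title[The universal finite set in arbitrary cardinality]{The universal finite set in models of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Woodin gave a $\Sigma_2$ definition of a finite set that can be enlarged at will by top-extending any countable model of \ZFC. We remove the countability hypothesis. There is a single $\Sigma_2$ definition of a finite set, empty in transitive models, such that if a model of \ZFC\ of any cardinality has a proper top-extension at all, then it has one in which this set is any prescribed finite superset of its old value. No larger class of models is possible. The method also gives universal sequences of ordinals for $\Sigma_m$-elementary end extensions in all cardinalities, over any computably enumerable extension of \ZFC. For countable models we remove the axiom of choice as well, by showing how to make an arbitrary set definable in \ZF\ while preserving a given $V_\beta$. As an application, the potentialist validities, with parameters, of the class of all top-extendible models of \ZFC\ are exactly S4.
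\end{abstract}

\maketitle

\section{Introduction}

Woodin's universal algorithm \cite{Woo11} enumerates a finite set of numbers, and one can enlarge this set in any desired finite way by end-extending the model of arithmetic in which the algorithm runs. The result was first proved for countable models, and Blanck and Enayat \cite{BE17} extended it to all models of \PA. Hamkins and Woodin \cite{HW17} found the analogue for set theory, a $\Sigma_2$-definable finite set that can be enlarged in any desired finite way by top-extending a \emph{countable} model of \ZFC.

Subsequent versions have kept some form of countability. Hamkins and Williams \cite{HW21} obtained a $\Sigma_1$ universal sequence for end extensions of countable models of \ZF, and Hamkins \cite{Ham24} obtained a $\Sigma_{m+1}$ universal sequence of ordinals for $\Sigma_m$-elementary end extensions of countable models of \ZFC. The closest earlier result on uncountable models is in \cite{Ham22}, where Hamkins transfers these theorems to the \emph{pseudo-countable} models, those which are countable inside a Boolean quotient $V^{\mathbb B}/U$. Such a model has as many natural numbers as it has elements, so this does not reach any uncountable $\omega$-standard model.

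There is an obstacle in the uncountable case, noted already in \cite{HW17}. Some models of \ZFC\ have no proper top-extension to a model of \ZFC, and indeed every consistent extension of \ZF\ has a model of size $\aleph_1$ with no proper end extension to a model of \ZF\ \cite[Theorem C]{Ena24}. Call a model of \ZFC\ \emph{top-extendible} if it does have a proper top-extension satisfying \ZFC.

\begin{mainquestion*}
Is this the only obstacle? That is, can one definition have the universal extension property in every top-extendible model?
\end{mainquestion*}

We shall prove that it can.

\begin{maintheorem*}
There is a $\Sigma_2$ formula $\varphi(x)$ for which the following hold.
\begin{enumerate}
\item The class $\set{x\mid\varphi(x)}$ is a finite set, provably in \ZFC.
\item It is empty in every transitive model of \ZFC.
\item Let $M$ be a top-extendible model of \ZFC, of any cardinality, in which $\varphi$ defines $y$. For every $z\in M$ that $M$ regards as a finite superset of $y$, there is a proper top-extension $N\models\ZFC$ of $M$ in which $\varphi$ defines $z$. Moreover, $N$ can be taken to be top-extendible and of the same cardinality as $M$.
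\end{enumerate}
\end{maintheorem*}

The hypothesis on $M$ in (3) is necessary, since it follows from the conclusion. It holds for countable models, for pseudo-countable models \cite{Ham22}, and for all models of countable cofinality \cite{KM68}. It can also hold for models with no proper elementary end extension, although such an extension is the starting point of the earlier proofs. For example, suppose that there are two inaccessible cardinals and $\kappa$ is the least. Then $V_\kappa$ has no proper elementary end extension \cite{KS71}, but by the main theorem every $a\in V_\kappa$ is the unique solution of $\varphi$ in some top-extension of $V_\kappa$.

We prove two companion results. Theorem~\ref{thm.ordinals} removes countability in the same way from the $\Sigma_{m+1}$ theorem of \cite{Ham24}, for every $m\geq1$; for $m=0$ this cannot be done. Theorem~\ref{thm.ZF} removes the axiom of choice from the Hamkins--Woodin theorem.\footnote{The summary of that theorem in \cite{Ham22} is worded for \ZF, but the statement and proof in \cite{HW17} are for \ZFC, and the proof codes arbitrary sets by sets of ordinals.} We do not know whether countability and choice can be removed at the same time.

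The scheme of a self-referential definition governed by descending ranks of trees is process $B$ of \cite{HW17}, and the use of \GCH\ coding comes from there too. We make three changes. First, we use trees whose branches build a top-extension in $\omega$ steps regardless of its size; these trees also treat $\omega$-standard and $\omega$-nonstandard models together. Second, by minimizing the rank over all possible next values, we can start from an arbitrary top-extension, even one in which the set has already grown in an unwanted way. Third, forcing is used only to prove that the ranks are nonstandard, a claim that reduces to countable models, so we never need a generic filter over an uncountable model.

The last two sections apply the main theorem to maximal $\Sigma_2$ theories and to potentialism.

\section{Background}

We work in \ZFC. Models are sets and need not be well-founded. When speaking of the objects of a model, we understand ``finite'' in the sense of that model.

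\subsection{Top-extensions}

An extension $M\of N$ is an \emph{end extension} if no element of $M$ acquires new members in $N$. For models of \ZF, it is a \emph{top-extension} if also $V_\alpha^M=V_\alpha^N$ for every ordinal $\alpha$ of $M$. We write $M\prec_m N$ to mean that $N$ is a $\Sigma_m$-elementary \emph{end} extension of $M$. For models of \ZFC, top-extension is the same relation as $\prec_1$. One direction holds because ``$y=V_\alpha$'' is $\Pi_1$, and the other because $V_\beta$ is $\Sigma_1$-elementary in the universe whenever $\beta=\beth_\beta$.

For $m\geq1$, let $C_m$ be the class of ordinals $\beta$ such that $V_\beta$ is $\Sigma_m$-elementary in $V$. This class is closed, unbounded and $\Pi_m$-definable, and $C_1$ is the class of $\beth$-fixed points. If $M\prec_m N$ are models of \ZFC, then $\Sigma_{m+1}$ assertions pass upward from $M$ to $N$, and so provably $\Delta_{m+1}$ relations are absolute. These relations are closed under Boolean combinations, bounded quantification and substitution of provably total $\Sigma_{m+1}$ functions.

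A model has \emph{countable cofinality} if some countable set is cofinal in its ordinals.

\begin{theorem}[Keisler--Morley \cite{KM68}]\label{thm.KM}
Every model of \ZF\ of countable cofinality has a proper elementary end extension.
\end{theorem}

\subsection{Ranks of trees}

The \emph{rank} of a nonempty tree of finite sequences is the usual ordinal rank of its root if the tree is well-founded, and $\infty$ otherwise. We regard $\infty$ as larger than every ordinal. An ordinal of a model $K$ is \emph{standard} if its predecessors are really well-ordered. The other ordinals of $K$, and also $\infty$, are \emph{nonstandard}. Below every nonstandard ordinal there is another.

An \emph{external branch} of a tree $S\in K$ is an increasing sequence of nodes $\tau_0,\tau_1,\ldots$, indexed by the true natural numbers, with $\tau_k$ of length $k$. It need not belong to $K$.

\begin{lemma}\label{lem.tree}
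A tree in a model $K\models\ZFC$ has an external branch if and only if its rank in $K$ is nonstandard.
\end{lemma}

\begin{proof}
If the rank is $\infty$, then $K$ has an infinite branch, and we take its initial segments of standard length. Otherwise $K$ has a rank function on the tree. Along an external branch the ranks descend forever, so the rank of the root is nonstandard. Conversely, a node of nonstandard rank has an immediate successor of nonstandard rank, and we may choose such successors $\omega$ times.
\end{proof}

\subsection{Coding a set above $V_\beta$}

We use the familiar coding that goes back to McAloon \cite{McA71}, in the following form.

\begin{lemma}\label{lem.GCH}
There is a $\Delta_2$ function $d$ on the ordinals such that \ZFC\ proves: for all $\beta\in C_1$ and $a\in V_\beta$, some set forcing preserves $V_{\beta+\omega}$ and forces $d(\beta)=a$.
\end{lemma}

\begin{proof}
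Let $\mu=|V_{\beta+\omega}|$, and let $B$ be the set of $\xi<\mu$ such that \GCH\ holds at $\mu^{+(\xi+1)}$. If $B$ codes, by G\"odel pairing, a copy of the membership relation on the transitive closure of some singleton $\{a\}$, let $d(\beta)=a$. Otherwise let $d(\beta)=\emptyset$. Every $V_\delta$ with $\beta<\delta\in C_1$ computes this correctly, so $d$ is $\Delta_2$.

To realize a given $B\of\mu$, first use an initial segment of the usual iteration to obtain \GCH\ on the interval $[\mu,\mu^{+\mu}]$ of the extension. Then use an Easton product to violate it at exactly those $\mu^{+(\xi+1)}$ with $\xi\in\mu\setminus B$; see \cite[Chapter 15]{Jec03}. Both steps are ${\leq}\mu$-closed, and so they preserve $V_{\beta+\omega}$ and its cardinality.
\end{proof}

\section{A first case: the universal sequence of ordinals}\label{sec.ordinals}

We begin with sequences of ordinals, for which no coding is needed. The lemmas are arranged to serve for the main theorem as well.

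\begin{theorem}\label{thm.ordinals}
Let $T$ be a computably enumerable extension of \ZFC\ in the language of set theory, and let $m\geq1$. There is a $\Sigma_{m+1}$ definition of a sequence $s$ of ordinals such that:
\begin{enumerate}
\item $s$ is finite, provably in \ZFC, and is empty in every transitive model of $T$.
\item Suppose that $M\models\ZFC$ has a proper $\Sigma_m$-elementary end extension satisfying $T$, and that $t\in M$ is a finite sequence of ordinals extending $s^M$. Then $M$ has such an extension $N$ with $s^N=t$, where $N$ has countable cofinality and $|N|=|M|$.
\end{enumerate}
\end{theorem}

Fix $T$ and $m$. Let $T_i$ be the finite set of axioms enumerated within $i$ steps, and let $\chi_0,\chi_1,\ldots$ be a primitive recursive list of all formulas.

\subsection{Towers}

Let $\theta(v,w)$ be a formula, $\beta\in C_m$, $n\in\omega$ and $a\in V_\beta$. Put $A_0=\seq{V_\beta,\in}$. A \emph{tower} for $(\theta,\beta,n,a)$ is a finite, possibly empty, sequence $\seq{A_1,\ldots,A_k}$ of structures with one binary relation, whose universes are subsets of $V_{\beta+1}$, such that for $1\leq i\leq k$:
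\begin{enumerate}
\item[(a)] $A_0\prec_m A_i$;
\item[(b)] $A_i$ satisfies $T_i$ and $\theta(n,a)$;
\item[(c)] $A_{i-1}$ is a substructure of $A_i$, and some element of $A_i$ has all the elements of $A_{i-1}$ as members;
\item[(d)] if $i\geq2$, then $\chi_0,\ldots,\chi_i$ are absolute between $A_{i-1}$ and $A_i$.
\end{enumerate}
Chains of increasing elementarity are used for a different purpose in \cite{Ham24}. Here only the bottom structure has to be end-extended.

The towers form a tree, whose rank we denote by $\rho_\theta(\beta,n,a)$. The tree is a subset of $V_{\beta+\omega}$ and is absolutely definable from it. Hence $\rho_\theta$ has a $\Delta_2$ definition, uniformly in the code of $\theta$, and its values at $\beta$ are unchanged by forcing that preserves $V_{\beta+\omega}$.

In the next two lemmas, $\theta$ is a standard formula, $K\models\ZFC$, and $\beta,n,a$ are as above in the sense of $K$.

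\begin{lemma}\label{lem.build}
If $\rho_\theta(\beta,n,a)^K$ is nonstandard, then there is a model $N\models T+\theta(n,a)$ of countable cofinality with $V_\beta^K\prec_m N$ and $N\neq V_\beta^K$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem.tree} gives a chain $A_0\of A_1\of\cdots$ whose finite initial segments are towers in $K$. For standard formulas, satisfaction in $A_i$ as computed by $K$ agrees with actual satisfaction, so (a)--(d) really hold. Let $N$ be the union of the chain.

Given a formula $\psi$, all its subformulas are absolute between $A_i$ and $A_{i+1}$ for all large $i$. The induction that proves the elementary chain theorem then shows that $\psi$ is absolute between $A_i$ and $N$ for all large $i$. Thus (a) gives $A_0\prec_m N$, and (b) gives $N\models T+\theta(n,a)$. The ranks of the elements provided by (c) are cofinal in $N$, and the first of these elements is not in $A_0$.
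\end{proof}

\begin{lemma}\label{lem.true}
If $K\models T+\theta(n,a)$, then $\rho_\theta(\beta,n,a)^K$ is nonstandard.
\end{lemma}

\begin{proof}
Apply the reflection theorem in $K$, once for each standard $i\geq1$, to choose $\beta<\delta_1<\delta_2<\cdots$ in $C_m^K$ such that $\theta$, the axioms in $T_i$ and $\chi_0,\ldots,\chi_{i+1}$ are absolute between $V_{\delta_i}^K$ and $K$.

Let $B_0=V_\beta^K$ and let $j_0$ be the identity on it. Given $B_{i-1}$ and $j_{i-1}$, choose in $K$ an elementary substructure $B_i$ of $V_{\delta_i}$ of size $|V_\beta|$ with $B_{i-1}\cup\{B_{i-1}\}\of B_i$, and an injection $j_i:B_i\to V_{\beta+1}$ extending $j_{i-1}$. There is room for this because $|V_\beta|<|V_{\beta+1}|$. Let $A_i$ be the copy of $\seq{B_i,\in}$ under $j_i$.

In $K$, the transitive set $V_\beta$ is $\Sigma_m$-elementary in $V_{\delta_i}$ and hence in $B_i$, which gives (a). Conditions (b)--(d) hold by the choice of $\delta_i$ and $B_i$. So the $A_i$ determine an external branch, and lemma~\ref{lem.tree} applies.
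\end{proof}

\subsection{The process}\label{sec.process}

The process comes in two versions. In the \emph{ordinal version}, let $D(\beta)=\beta$. In the \emph{set version}, let $D(\beta)=V_\beta$. In both, put
$$\rho_\theta(\beta,n)=\min\set{\rho_\theta(\beta,n,a)\mid a\in D(\beta)}.$$

Each successful stage $n$ produces ordinals $\beta_n$ and $\lambda_n$ and an output $a_n$. Stage $n$ \emph{succeeds} if all earlier stages succeeded and there is $\beta\in C_m$, above every earlier $\beta_i$, such that $\rho_\theta(\beta,n)$ is an ordinal below every earlier $\lambda_i$. In that case $\beta_n$ is the least such $\beta$, and $\lambda_n=\rho_\theta(\beta_n,n)$. In the ordinal version, $a_n$ is the least $a<\beta_n$ with $\rho_\theta(\beta_n,n,a)=\lambda_n$. In the set version, $a_n=d(\beta_n)$. Note that $\beta_n$ and $\lambda_n$ are determined without reference to the outputs.

All of this is uniform in the code of $\theta$. By the G\"odel--Carnap fixed-point lemma, we may fix, for each version, a formula $\theta$ such that \ZFC\ proves
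$$\theta(n,a)\ \longleftrightarrow\ \text{the last successful stage of the process for $\theta$ is $n$, and $a_n=a$.}$$
From now on we drop the subscript $\theta$.

Since $\lambda_0>\lambda_1>\cdots$, only finitely many stages succeed. Given the earlier data, the condition imposed on $\beta$ at stage $n$ is $\Delta_{m+1}$, and minimality adds only a bounded quantifier. So it is a $\Delta_{m+1}$ property of a sequence that it equals $\seq{(\beta_i,\lambda_i,a_i)\mid i\leq n}$, and ``stage $n$ succeeds with output $a$'' is $\Sigma_{m+1}$.

\begin{lemma}\label{lem.persist}
Let $M\prec_m K$ be models of \ZFC. Every stage that succeeds in $M$ succeeds in $K$ with the same data. If the first unsuccessful stage $n$ of $M$ succeeds in $K$, then $\beta_n^K\notin M$.
\end{lemma}

\begin{proof}
Both claims follow from the absoluteness of $\Delta_{m+1}$ relations. For the second, if $\beta_n^K$ were in $M$, it would witness the success of stage $n$ there.
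\end{proof}

Everything now depends on the following property of the process.
\begin{equation}\tag{$*$}
\text{In every model of $T$, every $\lambda_n$ that is defined is nonstandard.}
\end{equation}
It implies at once that no stage succeeds in a transitive model of $T$.

\begin{lemma}[Extension lemma]\label{lem.extend}
Assume $(*)$. Let $M\models\ZFC$, and suppose that $M\prec_m K\models T$ with $K\neq M$. Let $a\in M$, where in the ordinal version $a$ is an ordinal. Then there is a proper extension $M\prec_m N\models T$, of countable cofinality and of size $|M|$, whose list of outputs is that of $M$ followed by $a$.
\end{lemma}

\begin{proof}
Let $n$ be the first unsuccessful stage of $M$. We claim that there is $\beta\in C_m^K\setminus M$ for which $\rho(\beta,n)^K$ is nonstandard.

If stage $n$ succeeds in $K$, take $\beta=\beta_n^K$. It is outside $M$ by lemma~\ref{lem.persist}, and $\rho(\beta,n)^K=\lambda_n^K$ is nonstandard by $(*)$. If stage $n$ fails in $K$, take any $\beta\in C_m^K\setminus M$. It lies above all $\beta_i$ for $i<n$, since these are in $M$. As it does not witness success, either $\rho(\beta,n)^K=\infty$, or $n>0$ and $\rho(\beta,n)^K\geq\lambda_{n-1}$. By $(*)$, the value is nonstandard in both cases. This proves the claim.

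Since $K$ top-extends $M$ and $\beta$ is new, we have $M\of V_\beta^K$. Both are $\Sigma_m$-elementary in $K$, so $M\prec_m V_\beta^K$. Also $a\in D(\beta)^K$, so $\rho(\beta,n,a)^K\geq\rho(\beta,n)^K$ is nonstandard. Lemma~\ref{lem.build} gives a model $N\models T+\theta(n,a)$ of countable cofinality with $M\prec_m V_\beta^K\prec_m N$. By lemma~\ref{lem.persist}, the outputs of $N$ before stage $n$ are those of $M$. By $\theta(n,a)$, there is exactly one more, namely $a$.

Finally, replace $N$ by an elementary substructure of size $|M|$ that contains $M$, a new element, and a countable cofinal set of ordinals.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm.ordinals}]
Use the ordinal version. If $n$ is the last successful stage of $K\models T$, then $K\models\theta(n,a_n)$, and so $\lambda_n=\rho(\beta_n,n,a_n)$ is nonstandard by lemma~\ref{lem.true}. The earlier $\lambda_i$ are larger, so $(*)$ holds.

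Fix a $\Delta_1$ surjection of $\Ord$ onto $\Ord^{<\omega}$, and let $s$ be the concatenation of the sequences coded by the outputs. This is a $\Sigma_{m+1}$ definition, and (1) is clear. For (2), write $t=s^M{}^\frown u$ and apply lemma~\ref{lem.extend} to a code for $u$.
\end{proof}

If $T$ proves $V=\HOD$, then ordinals code all sets, and we obtain a universal sequence of arbitrary sets for models of $T$, as in \cite{Ham24}. In general this is impossible for $m\geq2$, since ordinal definability is $\Sigma_2$ and an entry of a definable sequence is ordinal definable.

The restriction to $m\geq1$ is also needed. Suppose that $M\models\ZFC$ is transitive and contains every countable ordinal, and that $N\models\ZF$ end-extends it. Then $\omega^N=\omega$, so the countable ordinals of $N$ are really countable and lie in $M$. By the L\'evy--Shoenfield theorem, a $\Sigma_1$ sentence true in $N$ holds in $L_\alpha$ for such an ordinal $\alpha$, and hence in $M$. So a $\Sigma_1$-definable sequence that is empty in $M$, such as that of \cite{HW21}, is empty in every such $N$.

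\section{Proof of the main theorem}\label{sec.main}

We now use the set version of the process, with $T=\ZFC$ and $m=1$. Here the output $d(\beta_n)$ need not be one of the sets $a$ at which the minimum $\lambda_n$ is attained, so $(*)$ requires another argument.

\begin{lemma}\label{lem.star}
The set version satisfies $(*)$.
\end{lemma}

\begin{proof}
Suppose that some $\lambda_n$ is standard in some model of \ZFC. It remains standard in a countable elementary substructure containing $n$. Among all countable $K\models\ZFC$ and all $n\in\omega^K$ with $\lambda_n^K$ defined and standard, choose a pair for which the order type of $\lambda_n^K$ is least.

In $K$, pick $a\in V_{\beta_n}$ with $\rho(\beta_n,n,a)=\lambda_n$. Since $K$ is countable, lemma~\ref{lem.GCH} gives a forcing extension $K[G]$ with the same $V_{\beta_n+\omega}$ in which $d(\beta_n)=a$. (For ill-founded $K$, the extension is formed as usual as a quotient of the names.) The two models have the same ordinals. They agree about membership in $C_1$ up to and including $\beta_n$, and about $\rho(\beta,i,b)$ whenever $\beta\leq\beta_n$. Hence the stages $i\leq n$ succeed in $K[G]$ with the same $\beta_i$ and $\lambda_i$. The output of stage $n$ in $K[G]$ is $a$.

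Stage $n+1$ cannot succeed in $K[G]$, for then $\lambda_{n+1}^{K[G]}<\lambda_n$ would contradict our minimal choice. So $K[G]\models\theta(n,a)$. By lemma~\ref{lem.true}, the rank $\rho(\beta_n,n,a)^{K[G]}$ is nonstandard. But this rank is $\lambda_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $\varphi(x)$ assert that, for some successful stage $n$, the output $a_n$ is finite and $x\in a_n$. This is $\Sigma_2$. It defines a finite union of finite sets, which gives (1), and (2) follows from lemma~\ref{lem.star}.

For (3), recall that a top-extension of $M$ satisfying \ZFC\ is the same as a $\prec_1$-extension. Lemma~\ref{lem.extend} with $a=z$ gives a proper top-extension $N$ of size $|M|$ in which $\varphi$ defines $y\cup z=z$. Since $N$ has countable cofinality, it is top-extendible by theorem~\ref{thm.KM}.
\end{proof}

By concatenating those outputs that are finite sequences, we obtain the \emph{sequence form} of the theorem: a $\Sigma_2$-definable finite sequence that can be continued in any prescribed finite way. The proof also works with \ZFC\ replaced throughout by any computably enumerable extension that is preserved by set forcing, such as \ZFC\ with a proper class of Woodin cardinals.

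\section{The universal finite set without choice}

Call a formula \emph{local} if it is equivalent in \ZF\ to one of the form $\exists\delta\,(V_\delta\models\psi(\vec x))$. Local formulas are $\Sigma_2$, and they pass upward to top-extensions. They include the $\Sigma_1$ formulas and ``$y=V_\alpha$'', and they are closed under $\wedge$, $\vee$, $\exists$ and, by collection, bounded $\forall$. A function is \emph{local} if \ZF\ proves it total and its graph is local. Such a function is absolute between a model of \ZF\ and its top-extensions.

\begin{theorem}\label{thm.ZF}
There is a local, and hence $\Sigma_2$, formula $\varphi^*(x)$ that defines a finite set provably in \ZF, and the empty set in every transitive model of \ZF, with the following property. If it defines $y$ in a countable model $M\models\ZF$, and $z\in M$ is a finite superset of $y$, then it defines $z$ in some countable top-extension $N\models\ZF$ of $M$.
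\end{theorem}

Choice entered the previous proof through the theory of towers and through the \GCH\ coding. We replace these in turn. The second is the more serious matter, since $z$ need not be coded by any set of ordinals.

\subsection{A rank for omitting types}

The following rank is a variant of the classical ordinal analysis of consistency in $M$-logic; see \cite{Bar75}. Work in \ZF. Let $\beta$ be a limit ordinal, $n\in\omega$, $a\in V_\beta$, and let $\theta$ be a formula. Add to the language a constant $\dot x$ for each $x\in V_\beta$ and one more constant $\dot e$. Let $\Gamma_k$ consist of the first $k$ axioms of \ZF, the atomic diagram of $V_\beta$, the sentences $\dot x\in\dot e$, and the two sentences $\theta(\dot n,\dot a)$ and $\exists\alpha\,(\dot e=V_\alpha)$.

A \emph{$k$-question} is a formula $\chi(v)$ obtained from one of $\chi_0,\ldots,\chi_k$ by substituting constants for the free variables other than $v$. Its \emph{answers} are the sentence $\neg\exists v{\in}\dot e\,\chi(v)$ and the sentences $\chi(\dot x)$ for $x\in V_\beta$. A \emph{position} is a pair $(k,\Sigma)$, with $k\in\omega$ and $\Sigma$ a finite set of sentences. By recursion on $\alpha$, put $(k,\Sigma)\in P_\alpha$ if $\Gamma_k\cup\Sigma$ is consistent and, for every $\gamma<\alpha$, every $k$-question has an answer $\sigma$ with $(k+1,\Sigma\cup\{\sigma\})\in P_\gamma$.

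The sets $P_\alpha$ decrease, and they are constant from the first $\alpha$ with $P_\alpha=P_{\alpha+1}$. Let $\rho^*_\theta(\beta,n,a)$ be the least $\alpha$ with $(0,\emptyset)\notin P_\alpha$, or $\infty$ if there is none. Either outcome is witnessed by an initial segment of the recursion, so the value is $\Delta_1$-definable from $V_\beta$. Thus $\rho^*_\theta$ is local, and its values at $\beta$ are absolute to inner models with the same $V_\beta$.

\begin{lemma}\label{lem.omit}
Let $\theta$ be standard, and let $\beta,n,a$ be as above in $K\models\ZF$.
\begin{enumerate}
\item If $K$ is countable and $\rho^*_\theta(\beta,n,a)^K$ is nonstandard, then $V_\beta^K$ is a level of the cumulative hierarchy of a countable model $N\models\ZF+\theta(n,a)$.
\item If $K\models\theta(n,a)$, then $\rho^*_\theta(\beta,n,a)^K$ is nonstandard.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call a position of $K$ \emph{good} if it lies in $P_\alpha^K$ for some nonstandard ordinal $\alpha$, or for all $\alpha$. Then $(0,\emptyset)$ is good. At a good position $(k,\Sigma)$, every $k$-question has an answer leading to a good position: use a smaller nonstandard ordinal in the first case, and the eventual constancy of the $P_\alpha$ in the second.

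Since $K$ is countable, we can list all standard formulas $\chi(v)$ of the expanded language, with repetitions, so that the $k$th is a $k$-question. Answer them in turn, keeping to good positions. Let $\Gamma$ consist of these answers together with $\Gamma_k$ for all standard $k$. It is consistent, because an actual proof of a contradiction would belong to $K$. If $\chi(v)$ is consistent with $\Gamma$, then the answer given to $\chi$ shows that either $\chi(v)\wedge v\notin\dot e$ or some $\chi(v)\wedge v=\dot x$ is consistent with $\Gamma$. By the omitting types theorem, $\Gamma$ has a countable model in which the members of $\dot e$ are exactly the $\dot x$. This is the desired $N$.

(2) Interpret $\dot e$ in $K$ as $V_\beta$ and $\dot x$ as $x$. Call $(k,\Sigma)$ \emph{true} if $k$ is standard and $\Sigma$ is an actually finite set of standard sentences true in $K$. By reflection, $K$ has a set model of $\Gamma_k\cup\Sigma$ for each true position, and so regards it as consistent. Every $k$-question with $k$ standard has a true answer. By external induction, therefore, all true positions lie in $P_\alpha^K$ for every standard $\alpha$. This applies in particular to $(0,\emptyset)$.
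\end{proof}

\subsection{Closed forcing over $L(V_\beta)$}

Continue in \ZF\ with a limit ordinal $\beta$, and put
$$X=V_\beta,\qquad W=L(X),\qquad H=\HOD^W.$$
Thus $H\models\ZFC$. In $W$, the set $X$ is ordinal definable, $X\times X\of X$, and every set is definable from ordinals and one element of $X$. In this subsection, OD means ordinal definable in $W$. Well-order the OD sets by their first definitions from ordinals over structures $\seq{L_\gamma(X),\in,X}$. Let $\kappa$ be the least regular cardinal of $H$ above the order type of the OD subsets of $X$. The next lemma uses these subsets in the manner of Vop\v enka's theorem \cite[Chapter 15]{Jec03}.

\begin{lemma}\label{lem.closed}
Let $\nu\geq\kappa$ be regular in $H$.
\begin{enumerate}
\item If $\PP\in H$ is ${<}\nu$-closed in $H$ and $\eta<\nu$, then forcing with $\PP$ over $W$ adds no new function from $X\times\eta$ into $W$.
\item $W$ has no surjection from $\nu$ onto $(\nu^+)^H$.
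\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that every family $\seq{D_{x,\xi}\mid x\in X,\ \xi<\eta}\in W$ of dense open sets has dense intersection. The family is definable from ordinals and some $x_0\in X$. Let $x_0$ vary, replace any unsuitable values by $\PP$, and absorb $x_0$ into the index $x$ by pairing. In this way we may assume that the family is OD.

Fix $\xi$, and for $p\in\PP$ let $Y_p=\set{x\mid p\in D_{x,\xi}}$. This is an OD subset of $X$ that grows as $p$ is strengthened, and the function sending $p$ to the index of $Y_p$ among the OD subsets of $X$ is in $H$. If $Y_q\neq X$, then by density some $r\leq q$ has $Y_r\supsetneq Y_q$. So if $E_\xi=\set{p\mid Y_p=X}$ were not dense, we could build in $H$ a descending $\kappa$-sequence of conditions with pairwise distinct indices, contrary to the choice of $\kappa$. Thus each $E_\xi$ is dense and open. The sequence $\seq{E_\xi\mid\xi<\eta}$ is in $H$, so by closure its intersection is dense.

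(2) Any $g:\nu\to\Ord$ in $W$ belongs to an OD family $\seq{g_x\mid x\in X}$ of such functions. For fixed $\xi<\nu$, the nonempty sets $\set{x\mid g_x(\xi)=\zeta}$ are distinct OD subsets of $X$. Mapping $\xi$ and the index of such a set to $\zeta$, we get in $H$ a partial function on $\nu\times\kappa$ whose range includes that of $g$. So the range of $g$ does not include $(\nu^+)^H$.
\end{proof}

\subsection{Coding an arbitrary set}

We shall represent a set by a well-founded tree whose nodes are sequences of Cohen subsets of $\kappa$. A node will be recognized by the cardinals collapsed along its initial segments, an idea related to almost disjoint coding \cite{JS70}.

In this subsection, cardinal arithmetic and successor cardinals are computed in $H$. Let $J\in H$ be the set of nonempty finite sequences $\seq{s_1,\ldots,s_k}$, where the $s_l\in H$ are binary sequences of a common length less than $\kappa$. Give $J$ the well-order fixed above. By recursion on $j\in J$, put
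$$\mu_j=\sup\bigl(\{\kappa\}\cup\set{\nu_{j'}^+\mid j'<j}\bigr),\qquad \nu_j=(2^{\mu_j})^+.$$

For a nonempty finite sequence $c=\seq{c_1,\ldots,c_k}$ of functions from $\kappa$ to $2$, write $c\res\alpha=\seq{c_1\res\alpha,\ldots,c_k\res\alpha}$. Say that $c$ is \emph{marked} if $c\res\alpha\in J$ for all $\alpha<\kappa$ and there is, in $V$, a sequence $\seq{f_\alpha\mid\alpha<\kappa}$ in which each $f_\alpha$ is a surjection from $\nu_{c\res\alpha}$ onto $\nu_{c\res\alpha}^+$. If the marked sequences together with the empty sequence form a well-founded tree, define on it
$${\rm val}(c)=\set{{\rm val}(c')\mid c'\text{ is an immediate successor of }c},$$
and let $d^*(\beta)={\rm val}(\emptyset)$. Otherwise let $d^*(\beta)=\emptyset$.

The function $d^*$ is local. To see this, suppose that $u\of X\cup\alpha$ is ordinal definable in $W$, and choose a level $L_\gamma(X)$, satisfying a large finite fragment of \ZF, over which $u$ is definable from $X$ and ordinals. The elements definable there from these parameters and members of $X\cup\alpha$ form an elementary substructure. Collapsing it, we find that $u$ is definable from $X$ and ordinals over some $L_{\bar\gamma}(X)$, where $\bar\gamma$ is a surjective image of $(X\cup\alpha)^{<\omega}$. The supremum of such ordinals is computed from the prewellorderings of that set, and so is a local function of $\beta$ and $\alpha$. Hence so is the well-ordered list of all such $u$. These lists determine $\kappa$, $J$ and the cardinals $\nu_j,\nu_j^+$, and after that the definition of $d^*(\beta)$ quantifies only over sets of bounded rank.

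\begin{lemma}[Coding lemma]\label{lem.code}
Let $K\models\ZF$ be countable, $\beta$ a limit ordinal of $K$, and $a\in V_\beta^K$. There is a countable $W'\models\ZF$, having $L(V_\beta)^K$ as an inner model, such that $V_\beta^{W'}=V_\beta^K$ and $W'\models d^*(\beta)=a$.
\end{lemma}

\begin{proof}
Use the notation above in $K$. In $H$, form
$$\RR=2^{<\kappa}\times\prod_{j\in J}\Col(\nu_j,\nu_j^+),$$
with full support. This forcing is ${<}\kappa$-closed in $H$. In $W$, let $I$ be the set of nonempty finite sequences
$$i=\seq{(x_1,n_1),\ldots,(x_k,n_k)}\quad\text{with}\quad a\ni x_1\ni\cdots\ni x_k\ \text{ and }\ n_l\in\omega.$$
We call the numbers $n_l$ \emph{labels}, and write $i|l$ for the initial segment of length $l$. Let $\PP\in W$ be the finite-support product of copies of $\RR$ indexed by $I$, and let $G$ be generic over $W$. The rest of the argument takes place inside $W[G]$.

Coordinate $i$ adds a function $c_i:\kappa\to2$ and surjections $f_{i,j}:\nu_j\to\nu_j^+$ for $j\in J$. The $c_i$ are pairwise distinct, and their proper initial segments lie in $H$. For $i$ of length $k$, put
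$$\bar c_i=\seq{c_{i|1},\ldots,c_{i|k}},\qquad o_i=\bigl(\bar c_i,\ \seq{f_{i,\bar c_i\res\alpha}\mid\alpha<\kappa}\bigr),\qquad O=\set{o_i\mid i\in I}.$$
Let $W'$ be the class of sets hereditarily definable in $W[G]$ from ordinals and finitely many members of $X\cup O\cup\{X,O\}$. This is an inner model of \ZF\ \cite[Chapter 13]{Jec03}. It contains $X$ and $O$, and hence includes $W$.

Call $F\of I$ a \emph{support} of a set $u$ if $F$ is finite and closed under nonempty initial segments, and $u$ is definable in $W[G]$ from $O$, $\seq{o_i\mid i\in F}$ and parameters in $W$. Every element of $W'$ has a support. Let $G_F$ be the restriction of $G$ to the coordinates in $F$. It is generic for a forcing isomorphic in $W$ to the finite power $\RR^{|F|}\in H$.

\medskip\noindent\emph{Claim 1. If $u\of W$ has support $F$, then $u\in W[G_F]$.}

This is the symmetry argument familiar from Cohen's model. Let $\psi$ be a statement of the forcing language about check names and the canonical names for $O$ and $\seq{o_i\mid i\in F}$. We show that $p\Vdash\psi$ implies $p\res F\Vdash\psi$. If not, take $q\leq p\res F$ forcing $\neg\psi$, and let $b\in\omega$ exceed all labels occurring in $F$ and in the supports of $p$ and $q$.

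Define $\pi:I\to I$ as follows. It fixes $F$ pointwise. For $i\notin F$, let $l$ be least with $i|l\notin F$, and change only the label $n_l$, using the permutation of $\omega$ that exchanges $n$ and $n+b$ for each $n<b$ with $(i|(l-1))^\frown(x_l,n)\notin F$. Then $\pi$ is an automorphism of the tree order on $I$. The induced automorphism of $\PP$ sends the name for $o_i$ to the name for $o_{\pi(i)}$, and so it fixes all the names in $\psi$. Thus $\pi p\Vdash\psi$. But the supports of $\pi p$ and $q$ meet only within $F$, so these conditions are compatible, a contradiction. It follows that membership in $u$ is decided by conditions in $G_F$, which proves the claim.

\medskip
By claim 1 and lemma~\ref{lem.closed}(1), every subset of $X$ in $W'$ is in $W$. By induction on rank, $V_\beta^{W'}=X$. Consequently $W'$ computes $W$, $H$, $\kappa$, $J$ and the $\nu_j$ just as $K$ does.

\medskip\noindent\emph{Claim 2. If $j\in J$ is not of the form $\bar c_i\res\alpha$ with $i\in F$, then no surjection $f:\nu_j\to\nu_j^+$ has support $F$.}

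Let $\alpha$ be the common length of the entries of $j$. Choose $p_0\in G_F$, trivial in all the collapse factors, that decides $c_i\res\alpha$ for every $i\in F$. For a condition $p$ supported in $F$, let $p^-$ be the result of erasing the factors $(i,j)$ for $i\in F$.

An automorphism acting only on these factors fixes $p_0$, and $p_0$ forces that it leaves the value of every $o_i$ unchanged. Indeed, $o_i$ uses only collapses from coordinate $i$, and for $i\in F$ it does not use the $j$th. Suppose that $p\leq p_0$ is supported in $F$ and forces a statement $\psi$ as in claim~1. For any $q\leq p^-$, the weak homogeneity of the collapse gives such an automorphism making $p$ compatible with $q$. Hence $p^-\Vdash\psi$. So any function $f:\nu_j\to\Ord$ with support $F$ lies in the extension of $W$ by $\set{p^-\mid p\in G_F}$.

This extension has the form $W[G_1][G_0]$, for a product $\PP_0\times\PP_1\in H$. Here $\PP_0$ consists of the factors $2^{<\kappa}$ and the collapses indexed below $j$, and it has size at most $2^{\mu_j}<\nu_j$ in $H$. The forcing $\PP_1$ consists of the collapses indexed above $j$, and it is ${<}\nu_j^+$-closed in $H$. Take a $\PP_0$-name $\dot f\in W[G_1]$ for $f$. Define $g$ on $\nu_j\times\PP_0$ by letting $g(\xi,r)$ be the ordinal that $r$ forces $\dot f(\xi)$ to be, or $0$ if there is none. The domain of $g$ has size $\nu_j$ in $H$, so $g\in W$ by lemma~\ref{lem.closed}(1). By lemma~\ref{lem.closed}(2), the range of $g$ does not include $\nu_j^+$. It does include the range of $f$, and the claim follows.

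\medskip
We can now determine the marked sequences of $W'$. Each $\bar c_i$ is marked, as $o_i$ shows. Conversely, suppose that $c$ is marked in $W'$ by $\seq{f_\alpha\mid\alpha<\kappa}$, and let $F$ be a support of this sequence. Then $F$ is a support of every $f_\alpha$. By claim 2, for each $\alpha<\kappa$ there is $i\in F$ with $c\res\alpha=\bar c_i\res\alpha$. Since $F$ is finite, $c=\bar c_i$ for some $i\in F$.

As the $c_i$ are distinct, $i\mapsto\bar c_i$ is an isomorphism, in $W[G]$, from $I$ onto the marked sequences of $W'$ under extension. So the tree in the definition of $d^*(\beta)$ is well-founded in $W[G]$ and hence in $W'$, and both models compute the same function ${\rm val}$. By $\in$-induction, ${\rm val}(\bar c_i)=x$ whenever the last entry of $i$ is $(x,n)$. Therefore ${\rm val}(\emptyset)=a$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm.ZF}]
Run the set version of the process of section~\ref{sec.process} in \ZF, with the limit ordinals, $\rho^*$ and $d^*$ in place of $C_m$, $\rho$ and $d$, and with $\theta$ the corresponding fixed point. Define $\varphi^*$ from the outputs as in section~\ref{sec.main}. It defines a finite set as before. Since $\rho^*$ and $d^*$ are local, $\varphi^*$ is local and lemma~\ref{lem.persist} holds for top-extensions of models of \ZF.

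To prove $(*)$ for \ZF, suppose it fails. As in lemma~\ref{lem.star}, choose a countable $K\models\ZF$ and $n$ with $\lambda_n^K$ standard of least possible order type, and $a\in V_{\beta_n}^K$ with $\rho^*(\beta_n,n,a)=\lambda_n$. Let $W'$ be given by lemma~\ref{lem.code} for $\beta_n$ and $a$. The models $K$ and $W'$ have the same $V_{\beta_n}$ and share the inner model $L(V_{\beta_n})$, so they agree on $\rho^*$ at all $\beta\leq\beta_n$. Thus stage $n$ succeeds in $W'$ with the same $\beta_n$ and $\lambda_n$, and with output $a$. By minimality it is the last successful stage. So $W'\models\theta(n,a)$, and lemma~\ref{lem.omit}(2) makes $\lambda_n$ nonstandard, a contradiction. This proves $(*)$, and with it the assertion about transitive models.

Now let $M\models\ZF$ be countable, with first unsuccessful stage $n$. By theorem~\ref{thm.KM} and the L\"owenheim--Skolem theorem, $M$ has a countable proper elementary end extension $K$. Let $\beta$ be a limit ordinal of $K$ above $M$. Stage $n$ fails in $K$, so by $(*)$ the value $\rho^*(\beta,n,z)^K\geq\rho^*(\beta,n)^K$ is nonstandard. By lemma~\ref{lem.omit}(1), $V_\beta^K$ is a level of a countable $N\models\ZF+\theta(n,z)$. This model end-extends $M$ and has no new subsets of elements of $M$, so it is a top-extension. Its outputs are those of $M$ followed by $z$, and so $\varphi^*$ defines $z$ in $N$.
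\end{proof}

\section{Maximal $\Sigma_2$ theories}

Hamkins and Woodin observed that the $\Sigma_2$ theory of a countable model, with natural number parameters, can always be enlarged in a top-extension. We can now say exactly which models have a $\Sigma_2$ theory that cannot be enlarged in this way.

\begin{corollary}
For every $M\models\ZFC$, the following are equivalent, where extensions are required to satisfy \ZFC.
\begin{enumerate}
\item $M$ has no proper top-extension.
\item Every top-extension of $M$ is $\Sigma_2$-elementary.
\item Every $\Sigma_2$ assertion with parameters in $\omega^M$ that holds in a top-extension of $M$ holds in $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications from (1) to (2) and from (2) to (3) are immediate. If (1) fails and $n$ is the first unsuccessful stage of $M$ in the process of section~\ref{sec.main}, then the assertion that stage $n$ succeeds refutes (3).
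\end{proof}

\section{Potentialism among the top-extendible models}

Consider the Kripke model whose worlds are all the top-extendible models of \ZFC, where a world accesses the worlds that top-extend it, including itself. A propositional modal formula is \emph{valid with parameters} at $M$ if it holds there under every substitution, for its variables, of set-theoretic assertions with parameters in $M$. For the system of countable models, the next theorem is proved in \cite{HW17}. Our argument is a form of the labeling method used there and in \cite{Ham18}.

\begin{theorem}
At every world $M$ of this system, the modal formulas valid with parameters are exactly the theorems of {\rm S4}. A single natural number parameter suffices to refute all the others. The same holds in the subsystem of worlds of any one cardinality.
\end{theorem}

\begin{proof}
Accessibility is reflexive and transitive, so S4 is valid. Suppose that $\Phi$ is not a theorem of S4. By the finite model property, $\Phi$ fails at node $0$ of a reflexive transitive Kripke model with nodes $0,\ldots,r$.

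Let $s$ be the sequence given by the sequence form of the main theorem, and let $\ell$ be its length in $M$. In a world $N$ top-extending $M$, start at node $0$ and read the entries of $s^N$ from position $\ell$ onward. If an entry is a node accessible from the current node, move to it, and otherwise stay put. Let $w(N)$ be the final node. It is uniformly definable in $N$ from $\ell$, and $w(M)=0$.

If $N'$ top-extends $N$, then $s^{N'}$ extends $s^N$, and so $w(N')$ is accessible from $w(N)$. Conversely, if $u$ is accessible from $w(N)$, then the main theorem gives a world $N'$ top-extending $N$, of the same cardinality, with $s^{N'}=s^N{}^\frown\seq{u}$ and hence $w(N')=u$.

Substitute for each variable $p$ the assertion that $p$ holds at the final node. By induction on modal formulas, the resulting instance of a formula holds at $N$ exactly when the formula holds at $w(N)$. In particular, the instance of $\Phi$ fails at $M$.
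\end{proof}

\end{document}
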